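\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\IP}{\mathbb P}
\newcommand{\IA}{\mathbb A}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IL}{\mathbb L}
\newcommand{\IT}{\mathbb T}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\bL}{\mathbf L}
\newcommand{\bl}{\mathbf l}
\newcommand{\br}{\mathbf r}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CU}{\mathcal U}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
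\newcommand{\fa}{\mathfrak a}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\col}{col}

\title[Framed stable pairs and colored nested Hilbert schemes]{Framed stable pairs, colored nested Hilbert schemes and motivic Donaldson-Thomas invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The motivic series of stable pairs framed along a reduced plane curve is shown to be the product of the conifold series and the motivic series of nested Hilbert schemes of the curve. This proves a conjecture of Diaconescu, Hua and Soibelman. The identity is lifted to an isomorphism of mixed Hodge structures. The motivic identity is also extended to plane curves colored by arbitrary partitions. In that generality the framing has to be imposed on the limit of a pair under a torus action: with the original framing the formula already fails for a double line.
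\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Diaconescu, Hua and Soibelman \cite[Thm. 1.1]{DHS} proved that the Euler numbers of moduli spaces of stable pairs framed along an integral plane curve have a generating function with two factors. One is the stable pair series of the resolved conifold. The other is the Hilbert scheme series which Oblomkov and Shende \cite{OS} had matched conjecturally with the HOMFLY polynomial. Maulik \cite{Mau} made this identity the first step in his proof of that conjecture and of its colored extension. An analogue for $(0,-2)$-curves was proven in \cite{DPSV}. All these results concern Euler numbers.

It was conjectured in \cite[Sect. 1.2, 1.6]{DHS} that the identity holds for motivic Donaldson-Thomas invariants, the second factor being the motivic series of the nested Hilbert schemes of \cite{ORS}. The derivation offered there assumes the foundations of \cite{KS}, a compatibility of orientation data, and a relation between motivic weights of pairs and of sheaves which was checked only in high degree; see also \cite[Sect. 1.4]{Mau}. The invariants have since been constructed rigorously \cite{PTVV,BBJ,BJM,JU}, but no proof of the conjecture seems to be known.

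This paper proves the conjecture in all degrees, for all reduced curves and all orientation data. It also proves a cohomological version, and a motivic version for all colors. The precise statements follow.

\subsection{Framed stable pair invariants}

Throughout, $X$ is a smooth complex projective threefold with $\omega_X\simeq\CO_X$ and $H^1(\CO_X)=0$. It contains a divisor $D\simeq\IP^2$ and a $(-1,-1)$-curve $C_0$ meeting $D$ transversely at a single point $p$, as in \cite[Sect. 1.3]{DHS}. Put $\Sigma=D\cup C_0$ and $K=K_D$, and let $\fm\subset\CO_D$ be the ideal sheaf of $p$.

Let $P=P(k,r,n)$ be the moduli scheme of stable pairs $s:\CO_X\to F$ \cite{PT} with $\chi(F)=n$ whose support cycle is the sum of $rC_0$ and a curve of degree $k$ in $D$. Fix any orientation data on the stack of perfect complexes on $X$; such data exist by \cite{JU}. Then $P$ carries a motivic weight $MF_P$ \cite{BJM} and a monodromic mixed Hodge module $\Phi_P$ \cite{BBDJS}. For a constructible subset $S\subset P$ put $[S]^{vir}=\int_SMF_P$.

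By Lemma \ref{model}, a neighborhood of $\Sigma$ in $X$ can be identified with a neighborhood of $\Sigma$ in a toric threefold $Y\supset\Tot(K)$. Fix such an identification, and let $z$ be a fiber coordinate on $\Tot(K)$. Scaling $z$ gives an action of $\Gm$ on $Y$, hence on $P$.

A {\it colored curve} is a chain $C_\bullet=(C_1\geq\cdots\geq C_h)$ of nonzero effective divisors on $D$, with degrees $k_i$ and local equations $f_i$. The multiplicities of an integral curve in $C_1,\ldots,C_h$ form a partition, its color. Let $\Gamma\subset\Tot(K)$ be the curve with ideal
\[
\CI_\Gamma=(f_1,\ zf_2,\ \ldots,\ z^{h-1}f_h,\ z^h).
\]
These are the thickenings of \cite[Sect. 1.7.2]{DHS} and \cite{Mau}. For $h=1$ the chain is a single curve $C$, and $\Gamma=C$. A pair is {\it framed} if its scheme theoretic support agrees with $\Gamma$ outside $C_0$. The framed pairs form a closed subset $\CP(X,C_\bullet,r,n)$ of $P(k,r,n)$, where $k=\sum k_i$. Set
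\[
Z^{mot}(X,C_\bullet;u,T)=\sum_{r,n}[\CP(X,C_\bullet,r,n)]^{vir}u^nT^r .
\]
The motivic stable pair series of the conifold \cite{MMNS} is
\[
Z_{con}(u,T)=\prod_{m\geq1}\prod_{j=0}^{m-1}\big(1+\IL^{j-(m-1)/2}u^mT\big).
\]
The case $h=0$ of the arguments below shows that it equals $Z^{mot}(X,\emptyset;u,T)$.

\subsection{Reduced curves}

For a curve $C\subset D$, let $H^{[l,r]}(C)$ parametrize ideal sheaves $\fm J\subseteq I\subseteq J\subseteq\CO_C$, where $J$ and $I$ have colengths $l$ and $l+r$. Put
\[
Z_C^{mot}(q,a)=\sum_{l,r\geq0}q^{2l}a^{2r}\IL^{r^2/2}[H^{[l,r]}(C)].
\]
Let $\bL^{1/2}$ be the monodromic Hodge structure, of degree and weight one, whose square is $H_c^*(\IA^1)$. Let $\mathbf Z_{con}$ be the tensor product of the spaces $\IQ\oplus\bL^{j-(m-1)/2}u^mT$ for $0\leq j<m$. Here $u,T$ record two additional gradings.

\begin{theo}\label{reduced}
Let $C\subset D$ be any reduced curve, of degree $k$. Then
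\be\label{eq:reduced}
Z^{mot}(X,C;q^2\IL^{1/2},a^2)=Z_{con}(q^2\IL^{1/2},a^2)\,\IL^{-k^2/2}q^{2\chi(\CO_C)}Z_C^{mot}(q,a).
\ee
Moreover, there is an isomorphism of graded monodromic mixed Hodge structures
\be\label{eq:hodge}
\bigoplus_{r,n}H^*\big(\CP(X,C,r,n),\Phi_P\big)u^nT^r\simeq
\mathbf Z_{con}\otimes\bigoplus_{l,r}H^*\big(H^{[l,r]}(C)\big)\otimes\bL^{(r^2-k^2-n)/2}u^nT^r,
\ee
where $n=l+\chi(\CO_C)$ on the right.
\end{theo}

Equation \eqref{eq:reduced} is the formula predicted in \cite[Sect. 1.6]{DHS}. The extra factor $\IL^{1/2}$ which appears there comes from the scalar automorphisms, which are rigidified here.

\subsection{Colored curves}

Let $\CK_i$ be the sheaf of total quotient rings of $C_i$. A {\it fractional ideal} on $C_i$ is a coherent subsheaf of $\CK_i$ which equals $\CO_{C_i}$ outside a finite set. Multiplication by $f_i/f_{i+1}$ embeds $\CK_{i+1}$ in $\CK_i$. The {\it colored nested Hilbert scheme} $H^{[\bl,\br]}(C_\bullet)$ parametrizes fractional ideals $J_i,I_i$ on $C_i$, $1\leq i\leq h$, such that
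\be\label{eq:nested}
J_1\subseteq\CO_{C_1},\qquad \fm J_i\subseteq I_i\subseteq J_i,\qquad (f_i/f_{i+1})I_{i+1}\subseteq J_i,
\ee
with $l_i=\chi(\CO_{C_i})-\chi(J_i)$ and $r_i=\chi(J_i)-\chi(I_i)$. It is a projective variety, and it is empty unless $l_i\geq-\binom i2$; see Section \ref{nestedsect}. Writing $|\bl|=\sum l_i$ and $|\br|=\sum r_i$, put
\[
Z^{mot}_{C_\bullet}(q,a)=\sum_{\bl,\br}q^{2|\bl|}a^{2|\br|}\IL^{\sum r_i^2/2}[H^{[\bl,\br]}(C_\bullet)].
\]
Let $\CP^+(X,C_\bullet,r,n)\subset P$ be the set of pairs whose limit under the $\Gm$-action, as $t\to0$, is framed. Let $Z^+(X,C_\bullet;u,T)$ be the generating series of the motives $[\CP^+(X,C_\bullet,r,n)]^{vir}$.

\begin{theo}\label{colored}
For every colored curve,
\[
Z^+(X,C_\bullet;q^2\IL^{1/2},a^2)=Z_{con}(q^2\IL^{1/2},a^2)\,\IL^{-\sum k_i^2/2}q^{2\chi(\CO_\Gamma)}Z^{mot}_{C_\bullet}(q,a).
\]
\end{theo}

The next result compares the two framings.

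\begin{prop}\label{compare}
One has $\CP(X,C_\bullet,r,n)\subseteq\CP^+(X,C_\bullet,r,n)$. Moreover:

$(i)$ Equality holds for all $r,n$ if $C_1$ is reduced.

$(ii)$ Equality holds if $n-\chi(\CO_\Gamma)<3d-\binom{h+2}3$, where $d$ is the least degree of an integral component of $C_1$.

$(iii)$ If $C$ is a double line, then $[\CP^+(X,C,0,5)]^{vir}-[\CP(X,C,0,5)]^{vir}=\IL^{-7/2}(\IL^5-1)$. In particular \eqref{eq:reduced} is false for this curve.
\end{prop}

Thus the colored formula holds for the original framing whenever all colors are of the form $(1,\ldots,1)$. For arbitrary colors it holds up to an order which grows with $d$, but not in general to all orders. Affine and punctual versions are given in Remark \ref{local}.

\subsection{Factorization via localization and wallcrossing}

The proof has three steps. First, the $\Gm$-action scales the volume form with weight one. It is shown in Section \ref{motsect} that the virtual motive of an attracting set is then the ordinary motive of its fixed locus, times a power of $\IL^{1/2}$. Second, the fixed loci are compared across walls in Appendix \ref{wall}, using only the $q$-binomial theorem. Third, the fixed loci in the last chamber are identified with colored nested Hilbert schemes in Section \ref{smallsect}. Neither the integral identity of \cite{KS} nor the relation between weights conjectured in \cite{DHS} is used. The isomorphism \eqref{eq:hodge} then follows from a purity argument over the linear system of curves.

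Several ideas come from earlier work. The chamber structure is that of \cite{NN,DHS}, and the last chamber consists of the pairs of Bryan and Steinberg \cite{BS}. The description of a wall by Grassmannians follows Nakajima and Yoshioka \cite{NY}. The torus action was used for Euler numbers in \cite{Mau}, and its fixed pairs on local surfaces were studied in \cite{KT}. Lemma \ref{vanish} adapts the resolution argument of \cite[Thm. B.1]{BBS} to actions with weights of both signs. For actions preserving the volume form, localization formulas are due to Maulik (see \cite[Thm. 5.16]{BJM}) and Descombes \cite{Des}. Lemma \ref{smooth} extends the conductor argument of \cite{FGS,Sh}. Direct images of vanishing cycles on Chow varieties of local del Pezzo surfaces are studied in \cite{Zh}.

\subsection{Outlook}

Two questions are left open. No Hodge theoretic lift of Theorem \ref{colored} is proven beyond \eqref{eq:hodge}. No closed formula is obtained for the original framing outside the cases of Proposition \ref{compare}. Nothing is claimed about knot homology: a counterexample to the conjecture of \cite{ORS} has recently been given in \cite{Su}, and the results above are independent of that conjecture.

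\section{Framed stable pairs in the local toric model}

\subsection{The local model}

Let $x,y$ be affine coordinates on $D$ centered at $p$, and let $z$ be the fiber coordinate determined by $dx\wedge dy$. Let $Y$ be obtained by gluing to $\Tot(K)$ a copy of $\IA^3$ with coordinates $(xz,yz,1/z)$. The projection extends to $\rho:Y\to D$. The preimage of the affine plane is the resolved conifold, and $C_0$ is the closure of the $z$-axis. The flop of $Y$ along $C_0$ is $\Tot(K_{\widetilde D})$, where $\widetilde D$ is the blow-up of $D$ at $p$. The volume form $\Omega=dx\wedge dy\wedge dz$ satisfies $t^*\Omega=t\Omega$.

Let $D_\infty\subset Y$ be the divisor $1/z=0$. Then
\be\label{eq:push}
\rho_*\CO_Y(jD_\infty)=\bigoplus_{i\geq0}\fm^{i-j}\otimes K^{-i},
\ee
where $\fm^e=\CO_D$ for $e\leq0$. The index $i$ is the degree in $z$. The morphism $Y\to Y_0=\Spec_D\rho_*\CO_Y$ is the contraction of $C_0$. The morphism $Y\to\Spec H^0(\CO_Y)$ is projective and contracts exactly $\Sigma$.

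\begin{lemm}\label{model}
There is an isomorphism between analytic neighborhoods of $\Sigma$ in $X$ and in $Y$ which is the identity on $D$ and identifies the volume forms.
\end{lemm}

{\it Proof.} Flop $C_0$ in $X$ analytically. The strict transform of $D$ is $\widetilde D$, with negative normal bundle $N=K_{\widetilde D}$. Bott vanishing on this toric del Pezzo surface gives $H^1(N^{-j})=H^1(T_{\widetilde D}\otimes N^{-j})=0$ for $j\geq1$. By Grauert's criterion \cite[\S4]{Gr}, these vanishings imply that a neighborhood of $\widetilde D$ is isomorphic to a neighborhood of the zero section in $N$.

The volume form of $X$ becomes $(\sum_{j\geq0}g_j)\Omega$, with $g_j$ homogeneous of degree $j$ on the fibers and $g_0\neq0$. This is the pull-back of $\Omega$ by the local automorphism $v\mapsto(\sum g_j/(j+1))v$. Compose with this automorphism and flop back. \hfill$\Box$

All compact curves in $Y$ lie in $\Sigma$. Hence $P$ is open and closed in the moduli space of stable pairs on $X$, and also in that on a smooth projective toric compactification of $Y$. The GIT construction of the latter is equivariant. So $P$ is projective, and the action of $\Gm$ by push-forward is linearized.

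The letter $t$ will also denote the standard character of $\Gm$, and a bar will denote the dual representation. The function $z$ has weight $-1$. For equivariant complexes on $Y$, one of which has proper support, Serre duality reads
\be\label{eq:serre}
\Ext^{3-i}(G,F)\simeq\Ext^i(F,G)^\vee\otimes t .
\ee
For a virtual representation, let $\rk_{>0}$ be the rank of its positive weight part. For an equivariant sheaf $F$ with proper support, define
\be\label{eq:index}
\tau(F)=\chi(\CO_Y,F)+\chi(F,\CO_Y)-\chi(F,F),\qquad \ind(F)=\rk_{>0}\tau(F).
\ee

Let $\CI=[\CO\to\CF]$ be the universal complex over $P$. The trace free part $R\mathcal Hom(\CI,\CI)_0$ is supported on $\Sigma\times P$. So its shifted direct image, the tangent complex $\IT$ on $P$, can be computed on $Y$ and is equivariant. At a fixed point $\xi=(F,s)$ it has class $\tau(F)$, and its cohomology is $T_\xi P$ in degree $0$ and $(T_\xi P)^\vee\otimes t$ in degree $1$. Therefore
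\be\label{eq:tangent}
\ind(F)=\dim(T_\xi P)_{>0}-\dim(T_\xi P)_{\leq0}.
\ee

\subsection{Framing conditions}

A point of $P(k,r,n)$ is framed if and only if $F$ is annihilated by $\CI_\Gamma\CI_{C_0}^r$. Indeed $F$ is pure, so this can be tested at generic points, and a quotient of $\CO_\Gamma$ of degree $k$ is generically $\CO_\Gamma$. Hence $\CP$ is closed.

{\it Proof of Proposition \ref{compare} $(i)$, $(ii)$.} Let $(F^0,s^0)$ be the limit of $(F,s)$, and localize at a codimension one point of $D$. If a polynomial $g(z)$ of degree $i$ annihilates $F$, then $t^ig(z/t)$ annihilates $t\cdot F$. By flatness the top degree term of $g$ annihilates $F^0$. Comparing colengths, the annihilator of $F^0$ is the ideal of top degree terms of the annihilator of $F$. Since $\CI_\Gamma$ is homogeneous, $\CP\subseteq\CP^+$. From now on let $(F,s)\in\CP^+$.

$(i)$ At a generic point of $C_1$, the degree zero element $f_1$ annihilates $F^0$, hence also $F$. It is a uniformizer there. So the support of $F$ is locally given by $f_1=z^e=0$ for some $e$, and it agrees with that of $F^0$.

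$(ii)$ Let $\CJ\subset\rho_*\CO_Y$ be the kernel of the map to $\rho_*F$ modulo zero dimensional torsion. Let $\CJ_{\leq i}$ consist of its elements of degree at most $i$. By the first paragraph,
\[
\CJ_{\leq i}/\CJ_{\leq i-1}=\fa_i(-C_{i+1})\otimes K^{-i},
\]
where $\fa_i\subset\CO_D$ has finite colength $\col(\fa_i)$, and $C_i=0$ for $i>h$. Since $R^1\rho_*F=0$, equation \eqref{eq:push} gives
\[
n\geq\chi(\rho_*\CO_Y/\CJ)=\chi(\CO_\Gamma)+\sum_{i\geq0}\Big(\col(\fa_i)-\tbinom{i+1}2\Big).
\]
The terms with $i\geq h$ are nonnegative, because then $\fa_i\subseteq\fm^i$. Hence
\be\label{eq:colength}
\col(\fa_i)\leq n-\chi(\CO_\Gamma)+\tbinom{h+2}3\qquad(0\leq i\leq h).
\ee

Suppose that the pair is not framed. Let $w$ be least such that, for some $i$, a local section of $\CJ_{\leq i}$ has its component of degree $i-w$ outside $\CI_\Gamma$. Then $w\geq1$. By minimality of $w$, taking this component defines maps
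\[
\varphi_i:\fa_i(-C_{i+1})\otimes K^{-i}\to\CO_{C_{i-w+1}}\otimes K^{w-i},
\]
not all zero, which commute with multiplication by $z$ away from $p$. Generically $\CI_\Gamma$ is generated in degrees at most $h$. So there is $i\leq h$ with $\varphi_i\neq0$ such that either $i=h$ or $\varphi_{i+1}=0$.

In the second case $\varphi_i$ lands in the kernel of the restriction to $C_{i-w+2}$, and $k_{i-w+2}\geq k_{i+1}$. In both cases one obtains a nonzero map $\fa_i\to\CO_B(-e)$, with $B$ a subcurve of $C_1$ and $e\geq3$. After filtering $\CO_B$, one may assume that $B$ is integral. The map then induces an injection of $\fa_i\CO_B$ into $\CO_B(-e)$, so $\col(\fa_i)\geq3\deg B\geq3d$. Together with \eqref{eq:colength}, this proves $(ii)$. \hfill$\Box$

\section{Stable pairs in the last chamber}\label{smallsect}

This section introduces a sequence of stability conditions and describes the fixed pairs for the last of them.

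\subsection{Stability conditions}

All sheaves in this subsection have dimension at most one and are supported on $\Sigma\subset Y$. Let $S_j=\CO_{C_0}(jD_\infty)$, a line bundle of degree $j$ on $C_0$. By \cite[Lemma 2.4]{DHS}, the Harder-Narasimhan factors of a pure sheaf supported on $C_0$ are of the form $S_j^{\oplus e}$.

For $m\geq-1$, let $\CT_m$ be the category generated under extensions by the zero dimensional sheaves and the $S_j$ with $j\geq m$. It is closed under quotients. Its right orthogonal $\CF_m$ consists of the pure sheaves $F$ with $\Hom(S_m,F)=0$. The intersection $\CT_m\cap\CF_{m+1}$ consists of direct sums of copies of $S_m$.

A pair $s:\CO_Y\to F$ is {\it $m$-stable} if $F\in\CF_m$ and $\mathrm{Coker}(s)\in\CT_m$. The case $m=-1$ is the small $b$ chamber of \cite{DHS}. Such a pair has no automorphisms, since $\Hom(\mathrm{Coker}(s),F)=0$. If it is fixed by $\Gm$, it therefore has a unique equivariant structure for which $s$ is invariant. Its invariants $r,n$ are defined as before.

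A set of fixed $m$-stable pairs is {\it parametrized} by a variety $H$ if, after stratifying $H$, there is a flat family over $H$ containing each member exactly once. The scheme of isomorphisms between two such families maps bijectively to both bases. So the class $[H]\in K_0(Var/\IC)$ depends only on the set. It will be seen that the framed fixed $m$-stable pairs with given $r,n$ and index $i$ are parametrized by a variety $H_m(r,n,i)$. Put
\[
W_m(u,T)=\sum_{r,n,i}\IL^{i/2}[H_m(r,n,i)]u^nT^r ,
\]
where $\IL^{1/2}$ may be taken to be a formal square root. Define $W_\infty$ in the same way for ordinary stable pairs.

\subsection{Relation to nested Hilbert schemes}\label{nestedsect}

The curves $C_i$ are Gorenstein, so $J\mapsto J^\vee=\mathcal Hom(J,\CO_{C_i})$ is an involution on fractional ideals. It reverses inclusions and preserves lengths of quotients. Put $N_i=J_i^\vee$ and $M_i=I_i^\vee$. The restriction map $\mathrm{res}:\CK_i\to\CK_{i+1}$ is dual to multiplication by $f_i/f_{i+1}$. Hence \eqref{eq:nested} is equivalent to
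\be\label{eq:dual}
1\in N_1,\qquad \fm M_i\subseteq N_i\subseteq M_i,\qquad \mathrm{res}(N_i)\subseteq M_{i+1}.
\ee
By induction $N_i\supseteq\fm^{i-1}\CO_{C_i}$. This gives $l_i\geq-\binom i2$. It also exhibits $H^{[\bl,\br]}(C_\bullet)$ as a closed subset of a product of {\it Quot} schemes of the sheaves $(\fm^{i-1}\CO_{C_i})^\vee$.

\begin{prop}\label{lastchamber}
The framed fixed $(-1)$-stable pairs are parametrized by the disjoint union of the $H^{[\bl,\br]}(C_\bullet)$. On each of these varieties,
\[
r=|\br|,\qquad n=\chi(\CO_\Gamma)+|\bl|,\qquad \ind=\sum r_i^2-\sum k_i^2-n .
\]
\end{prop}

{\it Proof.} The following facts are proven in \cite[Sect. 3]{VdB}. The functor
\[
F\mapsto(N,M)=\big(R\rho_*F,\ R\rho_*F(D_\infty)\big)
\]
is an equivalence from the category $\mathcal B={}^0\mathrm{Per}(Y/Y_0)$ to the category of coherent modules over $\mathcal A=\rho_*\mathcal End(\CO_Y\oplus\CO_Y(-D_\infty))$. A sheaf lies in $\mathcal B$ if and only if $R^1\rho_*F=0$. Any other object $F$ of $\mathcal B$ has a nonzero subobject $\CH^{-1}(F)[1]$ supported on $C_0$. The simple objects are $S_{-1}$, $S_{-2}[1]$ and the skyscraper sheaves at points outside $C_0$.

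Consider objects of dimension at most one supported on $\Sigma$. The module $(N,M)$ has no zero dimensional $\CO_D$-torsion exactly when it has no simple submodule. By the above, this holds exactly when $F$ is a sheaf in $\CF_{-1}$. Next, suppose that the cokernel $Q$ of a section of a sheaf $F$ is supported on the union of $C_0$ and a finite set. Then $R^1\rho_*F\simeq R^1\rho_*Q$, which vanishes exactly when $Q\in\CT_{-1}$.

Therefore framed fixed $(-1)$-stable pairs correspond to graded $\mathcal A$-modules, coherent and pure over $\CO_D$, with a section of $N$, which agree generically with $(\CO_\Gamma,1)$. Such a module embeds in its localization at the generic points. So
\[
N=\bigoplus_i N_i\otimes K^{1-i},\qquad M=\bigoplus_iM_i\otimes K^{1-i}
\]
for unique fractional ideals $N_i,M_i$ on $C_i$, with $1\in N_1$. By \eqref{eq:push}, the algebra $\mathcal A$ is generated over $\CO_D$ by its two idempotents, the maps $1,z:N\to M$, and the maps $M\to N$ given by $\fm$. Stability under these generators is precisely \eqref{eq:dual}. The equivalence is given by an equivariant kernel, so after stratification it turns the universal modules into a flat family of pairs.

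It remains to compute the invariants. Since $\Sigma\setminus D\simeq\IA^1$, the equivariant Grothendieck group of $\Sigma$ is generated over $\mathbb Z[t^{\pm1}]$ by $K_0(D)$ and $[S_{-1}]$. Applying the two direct image functors gives
\[
[F]=\sum_it^{1-i}\big([G_i]+r_i[S_{-1}]\big),\qquad G_i=N_i\otimes K^{1-i}.
\]
This yields $r$ and $n$. The representation $\chi(\CO_Y,F)$ has rank $n$ and weights at most $0$. By \eqref{eq:serre}, the first two terms of $\tau(F)$ thus contribute $-n$ to the index. Adjunction for $D\subset Y$ gives
\[
\chi(G_i,G_j)=-k_ik_j(1-t),\qquad \chi(G_i,S_{-1})=\chi(S_{-1},G_i)=0,
\]
since $G_i$ has rank zero on $D$ and $C_0$ is transverse to $D$. Also $\chi(S_{-1},S_{-1})=1-t$. Hence
\[
-\chi(F,F)=\sum_{i,j}t^{i-j}(1-t)(k_ik_j-r_ir_j).
\]
Now $\rk_{>0}(t^e(1-t))$ is $-1$ for $e=0$ and zero otherwise. The formula follows. \hfill$\Box$

\subsection{Families of reduced curves}

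Let $\CU\subset|\CO_D(k)|$ be the open set of reduced curves. Let $\CH^{[l,r]}\to\CU$ parametrize the following data: a curve $C\in\CU$, a stable pair $(M,s)$ on $D$ with support $C$ and $\chi(M)=\chi(\CO_C)+l+r$, and an $r$-dimensional quotient of the fiber $M|_p$ which annihilates $s$. This scheme is closed in a relative Grassmannian over the relative Hilbert scheme of points \cite[Prop. B.8]{PT3}. So it is projective over $\CU$. By \eqref{eq:dual} its reduced fibers are the $H^{[l,r]}(C)$.

\begin{lemm}\label{smooth}
The scheme $\CH^{[l,r]}$ is smooth.
\end{lemm}

{\it Proof.} Consider a family over an Artin ring. Locally on $D$, the sheaf $M$ is the cokernel of a square matrix $\Psi$. Near $p$, choose generators such that the quotient is evaluation at $p$ of the first $r$ coordinates. The conditions then say that the first $r$ rows of $\Psi$, and the first $r$ entries of a lift of $s$, lie in $\fm$. Lifting these entries shows that the family extends, locally on $D$, over any small extension. There are no automorphisms. So the obstruction lies in $H^1(\CN)$, where $\CN$ is the sheaf of local first order deformations.

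Differentiating $\det\Psi$ gives a map $\CN\to\CO_C(C)$ which is an isomorphism outside a finite set. Its image contains $\fm\fa\cdot\CO_C(C)$, where $\fa$ is the ideal of $\CO_C$ generated by the entries of the adjugate of $\Psi$. The rows of the adjugate generate $M^\vee$, so $\fa=M\cdot M^\vee$.

Let $\nu:\widetilde C\to C$ be the normalization. Then $\fa^\vee=\mathcal End(M)\subseteq\nu_*\CO_{\widetilde C}$. By duality $\fa$ contains the conductor $\mathfrak c$. Therefore $H^1(\CN)$ is a quotient of
\[
H^1\big(C,\fm\mathfrak c\cdot\CO_C(C)\big)=H^1\big(\widetilde C,\omega_{\widetilde C}\otimes\fm\CO_{\widetilde C}(3)\big).
\]
On a component of degree $e$, the line bundle $\fm\CO_{\widetilde C}(3)$ has degree at least $2e>0$. So this group vanishes. \hfill$\Box$

\section{Motivic and cohomological invariants}\label{motsect}

This section expresses the virtual invariants in terms of fixed loci and then proves the main results.

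\subsection{Review of virtual motives}\label{review}

The $(-1)$-shifted symplectic form of \cite{PTVV} induces a d-critical structure $\sigma$ on $P$ \cite[Thm. 6.6]{BBJ}. Thus $P$ is covered by charts $R=\mathrm{Crit}(f)\subset U$, with $U$ smooth and $f|_{R^{red}}=0$. On $P^{red}$ there is a canonical bundle
\[
K_P=(\det\IT)^{-1}=\det R\Hom(\CI,\CI),
\]
with an isomorphism $K_P\simeq K_U^{\otimes2}$ on each chart \cite[Thm. 2.28]{Joy}. Orientation data give a square root of $\det R\Hom(\mathcal E,\mathcal E)$ on the stack of all perfect complexes, and hence a square root $K_P^{1/2}$. On a chart, the square roots $K_P^{1/2}\simeq K_U$ of the above isomorphism form a $\mu_2$-bundle $\fo$. By \cite[Thm. 5.10]{BJM} and \cite[Thm. 6.9]{BBDJS},
\be\label{eq:chart}
MF_P|_R=\IL^{-\dim U/2}(1-\psi_f)\Upsilon(\fo),\qquad
\Phi_P|_R=\phi_f\IQ_U\otimes\bL^{-\dim U/2}\otimes\fo .
\ee
Products are taken in the ring $\overline{\mathcal M}{}^{\hat\mu}$ of \cite{BJM}, and $\Upsilon(\fo)=1$ wherever $\fo$ is trivial.

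The motivic nearby cycle $\psi_f$ is given by the formula of Denef and Loeser, recalled in \cite[Sect. 2.3]{BJM}. On a log resolution of $f$, with strata $E_I^\circ$ and multiplicities $N_j$,
\be\label{eq:DL}
\psi_f=\sum_{I\neq\emptyset}(1-\IL)^{|I|-1}[\widetilde E_I^\circ].
\ee
If locally $f=v\prod_{j\in I}x_j^{N_j}$ with $v$ a unit, then $\widetilde E_I^\circ$ is the cover $\zeta^{m_I}v=1$ of $E_I^\circ$, where $m_I=\gcd(N_j)_{j\in I}$. The group $\mu_{m_I}$ acts on $\zeta$. The class $1-\psi_f$ on $f^{-1}(0)$ is supported on $R$.

For monodromic mixed Hodge modules see \cite[Sect. 2]{DM}. The following facts are needed. There is a morphism $\phi_f\IQ_U\to\IQ_{f^{-1}(0)}$ whose cone has as underlying complex the nearby cycles $\psi_f\IQ$. The module $\Phi_P$ is Verdier self-dual. Direct images with compact support preserve weights $\leq0$. A pure complex is a direct sum of shifted simple objects. In particular, a pure complex of weight zero is determined by its class in the Grothendieck group, since the weight of a summand determines its degree.

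\subsection{Equivariant charts}

The threefold $X$ has no torus action, so the next statement requires an argument.

\begin{lemm}\label{weight}
One has $t^*\sigma=t\sigma$ for all $t\in\IC^\times$.
\end{lemm}

{\it Proof.} Let $R\subset P$ be affine open, and let $F^\bullet$ be the Hodge filtration on its completed derived de Rham complex. The group $H^0(F^0/F^2)$ is the space of sections of Joyce's sheaf $\mathcal S$. The connecting map to $H^1(F^2)$ has as kernel the locally constant functions, so it is injective on $\mathcal S^0$. It sends $\sigma$, up to sign, to the restriction of the symplectic form to the classical scheme $R$. Indeed, in a Darboux chart \cite{BBJ} the symplectic form is the image under the connecting map of the potential together with the Liouville form. Restriction to $R$ retains the potential modulo the square of its Jacobian ideal, which is $\sigma$.

By \cite[Thms. 2.5, 2.12]{PTVV}, this restricted form is, up to a constant, obtained as follows. Take $\mathrm{ch}_2(\CI)$ on $X\times R$, view it as a closed two-form on $R$ with coefficients in $R\Gamma(X,\CO_X)$, and apply the trace given by the volume form. Outside $\Sigma\times R$ the map $\CI\to\CO$ trivializes $\CI$. This lifts $\mathrm{ch}_2(\CI)$ to a form $c(\CI)$ with coefficients in $R\Gamma_\Sigma(\CO_X)$, compatibly with pull-back.

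Let $Y'$ be the base change of $Y$ to the completion of $H^0(\CO_Y)$ at the image of $\Sigma$. By Grothendieck's existence theorem, the isomorphism of formal neighborhoods given by Lemma \ref{model} comes from a morphism $Y'\to X$. This morphism is flat and is an isomorphism over every thickening of $\Sigma$. Hence $R\Gamma_\Sigma(\CO_X)\simeq R\Gamma_\Sigma(\CO_{Y'})$, and $c(\CI)$ can be computed on $Y'$. There $t$ acts, and $c(t_*\CI)=t_*c(\CI)$.

Finally, $H^3_\Sigma(\CO)$ is dual to the space of formal functions along $\Sigma$, which injects into $\widehat\CO_{X,p}$. So $H^3_p(\CO)\to H^3_\Sigma(\CO)$ is surjective. On $H^3_p(\CO)$ the trace is $\alpha\mapsto\mathrm{Res}_p(\alpha\Omega)$. Residues are invariant under automorphisms and $t^*\Omega=t\Omega$, so $t_*$ multiplies the trace by $t$. \hfill$\Box$

The action on $P$ is linearized, so $P$ is covered by invariant affine open sets. By \cite[Prop. 2.43]{Joy}, every fixed point then lies in an {\it equivariant chart}. This is a chart in which $\Gm$ acts on $U$, the embedding of $R$ is equivariant, and $f(t\xi)=tf(\xi)$. By Sumihiro's theorem $U$ may be taken affine. At a fixed point $\xi\in R$, the Hessian of $f$ is nondegenerate on $T_\xi U/T_\xi P$ and pairs weight $w$ with weight $1-w$.

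In what follows a superscript $0$ denotes a fixed locus. For a set $B$ of fixed points, $B^+$ is the set of points whose limit as $t\to0$ lies in $B$.

\begin{lemm}\label{orient}
Let $B\subset P^0$ be closed and irreducible. For any equivariant chart meeting $B$, the bundle $\fo$ is trivial on a dense open subset of $B$.
\end{lemm}

{\it Proof.} Let $\widetilde B\to B$ be a projective resolution. On $\widetilde B$ the complex $\IT$ is graded, and \eqref{eq:serre} gives $\IT_{\leq0}\simeq\IT_{>0}^\vee[-1]$. So $\Lambda=(\det\IT_{>0})^{-1}$ is a square root of $K_P$.

{\it Step 1: $\Lambda\simeq K_P^{1/2}$.} For a perfect complex $\mathcal E$ on $\widetilde B\times X$, the orientation data give a line bundle on $\widetilde B$. Since $\mathrm{Pic}(\widetilde B\times\IA^1)=\mathrm{Pic}(\widetilde B)$, it depends only on the $\IA^1$-homotopy class of $\mathcal E$. Scaling a morphism to zero deforms its cone to a direct sum. So these homotopy classes form a group under direct sum, in which exact triangles are additive. Hence the line bundle depends only on the class of $\mathcal E$ in $K_0(\widetilde B\times X)$.

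Since $\Sigma$ has an invariant affine paving, the equivariant class of $\CF$ on $\widetilde B\times\Sigma$ is that of a sum $\CF'=\bigoplus V_\alpha\boxtimes G_\alpha$. Here the $V_\alpha$ are vector bundles on $\widetilde B$ with trivial action, and the $G_\alpha$ are shifts of equivariant sheaves on $\Sigma$. Replacing $\CI$ by $\CO\oplus\CF'[-1]$ does not change $K_P^{1/2}$. It does not change $\Lambda$ either, by \eqref{eq:index}.

The new family is pulled back from the classifying stack of a product of general linear groups. Both line bundles are defined on that stack, where their squares agree by \eqref{eq:serre}. Its Picard group is torsion free, which proves Step 1. As $\widetilde B$ is projective, the isomorphism can be rescaled so that it respects the squaring maps.

{\it Step 2.} Restrict to a dense open subset of $B$ over which $\widetilde B\to B$ is an isomorphism and $\IT$ has locally free cohomology. Let $V=\CH^0(\IT)$. Then $\Lambda\simeq\det V^\vee$. Up to sign, its squaring map is the isomorphism $(\det V^\vee)^{\otimes2}\simeq K_P$ given by Serre duality.

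By \cite[Thm. 2.28]{Joy} and the construction in \cite[Thm. 6.6]{BBJ}, the chart isomorphism $K_U^{\otimes2}\simeq K_P$ differs from this one by the discriminant of the Hessian on $T_U/V$, up to a constant. The positive and nonpositive weight parts of $T_U/V$ are dual isotropic subbundles. So the discriminant is a square, and $\fo$ has a section. \hfill$\Box$

\subsection{Motivic weights on attracting sets}

The following standard facts about Bia\l ynicki-Birula decompositions will be used. For a linearized action, the attracting sets of the components of the fixed locus can be ordered so as to form a filtration. On a smooth variety they are Zariski locally trivial affine space bundles. Near a fixed point, any homogeneous functions whose differentials form a basis dual to the positive weight part of the tangent space are fiber coordinates.

\begin{lemm}\label{vanish}
Let $U$ be a smooth affine $\Gm$-variety, and let $f(t\xi)=tf(\xi)$. Let $B\subset U^0$ be locally closed, and suppose that $f$ vanishes on $B^+$. Then
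\[
\int_{B^+}\psi_f=0,\qquad H^*_c(B^+,\psi_f\IQ)=0 .
\]
\end{lemm}

{\it Proof.} If $f=0$ there is nothing to prove. Otherwise let $g:\widetilde U\to U$ be an equivariant projective log resolution of $f$. Both kinds of nearby cycles are direct images from $\widetilde U$. By properness, $g^{-1}(B^+)$ is the attracting set of $g^{-1}(B)\cap\widetilde U^0$. So one may assume that $f^{-1}(0)$ has simple normal crossings, at the cost of making $U$ quasi-projective. By Noetherian induction, it suffices to treat a small neighborhood of a general point $\xi$ of an irreducible $B$.

On an invariant affine neighborhood of $\xi$, choose equations $x_j$, $j\in J$, for the components of $f^{-1}(0)$ through $\xi$, with $x_j(t\,\cdot)=t^{w_j}x_j$. All $x_j$ vanish on $B$. One has $f=v\prod x_j^{N_j}$, where the unit $v$ is homogeneous and nonzero at $\xi$, hence invariant. Therefore
\[
\sum_{j\in J}N_jw_j=1 .
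\]
Replacing $x_j$ by $v^{w_j}x_j$, one may assume $v=1$. Put $J_+=\{j:w_j>0\}$ and $J_-=J\setminus J_+$. Then $J_+\neq\emptyset$, and
\[
B^+\simeq B\times\IA^{J_+}\times\IA^c
\]
for some $c$. Here the $x_j$ with $j\in J_+$ are the coordinates on the middle factor, and those with $j\in J_-$ vanish on $B^+$. Since $f$ vanishes on $B^+$, also $J_-\neq\emptyset$.

The stratum $E_I^\circ$ meets $B^+$ exactly when $J_-\subseteq I\subseteq J$. The part of $\widetilde E_I^\circ$ over $B^+$ is then $B\times\IA^c\times G_I$, where
\[
G_I=\Big\{(\zeta,x)\in\Gm\times\mathbb G_m^{J\setminus I}:\ \zeta^{m_I}\prod_{j\notin I}x_j^{N_j}=1\Big\}.
\]
The $N_j$, $j\in J$, have no common factor. So $G_I$ is a torus of dimension $|J\setminus I|$, on which $\mu_{m_I}$ acts by translations. Linear actions on $\IA^1$ are trivial in the monodromic Grothendieck ring, so $[G_I]=(\IL-1)^{|J\setminus I|}$. Now \eqref{eq:DL} gives
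\[
\int_{B^+}\psi_f=[B]\,\IL^c(\IL-1)^{|J|-1}\sum_{J_-\subseteq I\subseteq J}(-1)^{|I|-1}=0 ,
\]
because $J_+\neq\emptyset$.

In the same coordinates, $\psi_f\IQ$ is the direct image of the constant sheaf from A'Campo's space, which is proper over $f^{-1}(0)$. This space consists of a point of $f^{-1}(0)$ together with $\theta\in(S^1)^J$ such that $x_j=|x_j|\theta_j$ and $\prod\theta_j^{N_j}=1$. Its part over $B^+$ is a product with a factor $[0,\infty)^{J_+}$. That factor has no compactly supported cohomology. \hfill$\Box$

\begin{prop}\label{localization}
The fixed locus $P^0$ has a finite stratification such that the index is constant on each stratum, and the following holds for every locally closed subset $B$ of a stratum. If $\lambda:B^+\to B$ is the limit map, then
\[
[B^+]^{vir}=\IL^{\ind/2}[B],\qquad R\lambda_!\big(\Phi_P|_{B^+}\big)\simeq\IQ_B\otimes\bL^{\ind/2}.
\]
\end{prop}

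{\it Proof.} By Lemma \ref{orient}, the strata can be chosen inside equivariant charts in such a way that $\fo$ is trivial on them. Then $B^+\subset R$. The action contracts $B^+$ onto $B$, so $\fo$ is trivial on $B^+$.

Let $B_U^+$ be the attracting set of $B$ in $U$. It is an affine space bundle over $B$, of some rank $e$, and $B^+=B_U^+\cap R$. On each fiber, $f$ has weight one in coordinates of positive weight, so it is linear. The origin of the fiber is a critical point of $f$. Hence $f$ vanishes on $B_U^+$.

Equation \eqref{eq:chart} and Lemma \ref{vanish} now give
\[
[B^+]^{vir}=\IL^{-\dim U/2}\int_{B_U^+}(1-\psi_f)=\IL^{e-\dim U/2}[B].
\]
Likewise, Lemma \ref{vanish} applied to single points of $B$ shows that $\phi_f\IQ_U\to\IQ$ becomes an isomorphism after direct image with compact support along $B_U^+\to B$. Finally $2e-\dim U=\ind$ by \eqref{eq:tangent}, since the Hessian pairs positive with nonpositive weights on $T_\xi U/T_\xi P$. \hfill$\Box$

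\subsection{Comparison with Hilbert scheme invariants}

{\it Proof of Theorem \ref{colored}.} The set $\CP^+$ is the attracting set of the framed fixed pairs. So Proposition \ref{localization} gives $Z^+(X,C_\bullet;u,T)=W_\infty$. By Proposition \ref{wallcrossing}, $W_\infty=Z_{con}W_{-1}$. By Proposition \ref{lastchamber},
\[
W_{-1}=\IL^{-\sum k_i^2/2}\sum_{\bl,\br}(u\IL^{-1/2})^{\chi(\CO_\Gamma)+|\bl|}\,T^{|\br|}\,\IL^{\sum r_i^2/2}[H^{[\bl,\br]}(C_\bullet)].
\]
Substitute $u=q^2\IL^{1/2}$ and $T=a^2$. \hfill$\Box$

{\it Proof of Theorem \ref{reduced}.} Equation \eqref{eq:reduced} follows from Theorem \ref{colored} and Proposition \ref{compare}$(i)$.

For \eqref{eq:hodge}, let $\pi:P\to|\CO_D(k)|$ send a pair to the determinant divisor of $R\rho_*F$, that is, to the planar part of its cycle. This is a projective, $\Gm$-invariant morphism. Its fiber over a reduced curve $C$ is $\CP(X,C,r,n)$.

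Filter $P$ by the attracting sets of the strata $B$ in Proposition \ref{localization}. This exhibits $R\pi_*\Phi_P$ as an iterated extension of the complexes $R\pi_!\IQ_B\otimes\bL^{\ind/2}$. These have weights $\leq0$. Since $R\pi_*\Phi_P$ is self-dual, it is pure of weight zero.

Over $\CU$, its class in the Grothendieck group is the realization of a coefficient of $W_\infty$, now regarded as a series with coefficients in $K_0(Var/\CU)[\IL^{\pm1/2}]$. The proofs of Propositions \ref{lastchamber} and \ref{wallcrossing} apply without change when $C$ varies in $\CU$, because no step alters $C$. Hence, over $\CU$, the two sides of
\be\label{eq:relative}
\bigoplus_{r,n}R\pi_*\Phi_P\,u^nT^r\simeq\mathbf Z_{con}\otimes\bigoplus_{l,r}R\pi_*\IQ_{\CH^{[l,r]}}\otimes\bL^{(r^2-k^2-n)/2}u^nT^r
\ee
have the same class in each bidegree. On the right $\pi$ is the projection to $\CU$, and $n=l+\chi(\CO_C)$. By Lemma \ref{smooth} the right side is also pure of weight zero. So the isomorphism \eqref{eq:relative} exists, by Section \ref{review}. Take its stalk at $C$ and apply proper base change. \hfill$\Box$

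{\it Proof of Proposition \ref{compare} $(iii)$.} Let $C=2\ell$, where the line $\ell$ is given in $D$ by $y=0$. A pure double structure on $\ell$ is determined by a surjection from the conormal bundle $\CO(-1)\oplus\CO(3)$ to some $\CO(e)$, and has Euler characteristic $e+2$. If it does not lie in $D$, then $e\geq3$. So a pair with cycle $2\ell$ and $n=5$ which is not framed has $e=3$, and its section is surjective.

These pairs form an affine space $\IA^5=H^0(\CO_\ell(4))$. The point $\gamma$ is the curve with ideal $(y-\gamma z,z^2)$. For $\gamma\neq0$ its limit has ideal $(y^2,z)$ and is framed, while $\gamma=0$ is fixed. Hence $\CP^+\setminus\CP=\IA^5\setminus\{0\}$.

The curve $\gamma=0$ is a complete intersection in $\Tot(K)$. Its normal sheaf pushes forward to $\CO(1)\oplus\CO(4)\oplus\CO(-6)\oplus\CO(-3)$ on $\ell$, so the tangent space of $P$ there has dimension $7$. Varying $\ell$ and $\gamma$ gives a family of dimension $7$. Thus $P$ is smooth at $\gamma=0$. This point lies in the closure of every orbit in $\IA^5$, so $P$ is smooth of dimension $7$ along $\IA^5$. Every $\mu_2$-bundle on $\IA^5$ is trivial, so $MF_P=\IL^{-7/2}$ there. This gives the stated difference, whose Hodge realization is nonzero. \hfill$\Box$

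\begin{rema}\label{local}
Let $D^\circ\subset D$ be a locally closed subset containing $p$. Restrict $\CP^+$ to the pairs whose limit has cokernel supported on $C_0\cup D^\circ$. Restrict $H^{[\bl,\br]}(C_\bullet)$ by requiring $J_i=\CO_{C_i}$ outside $D^\circ$. Then Theorem \ref{colored} holds with the same proof, since wallcrossing does not change a pair outside $C_0$. Taking $D^\circ=\IA^2$ gives the affine version in \cite[Sect. 1.2]{DHS}, with the weights computed on $X$. Taking $D^\circ=\{p\}$ gives the punctual version.

The identity $W_\infty=Z_{con}W_{-1}$ can also be specialized by taking Euler numbers and putting $\IL^{1/2}=1$. This computes the Euler numbers of the spaces $\CP$, and so recovers \cite[Thm. 1.1]{DHS}. By \cite[Thm. 1.2]{Mau}, it follows that the punctual series $Z^{mot}_{C_\bullet}$ is a motivic refinement of the colored HOMFLY polynomial of the link at $p$, up to a signed monomial.
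\end{rema}

\appendix
\section{Wallcrossing formula}\label{wall}

This appendix proves the following identity of ordinary motives.

\begin{prop}\label{wallcrossing}
For every colored curve, $W_\infty=Z_{con}W_{-1}$.
\end{prop}

\subsection{Pairs on a wall}

Fix $m\geq-1$ and put $S=S_m$. Call a pair $(F_0,s_0)$ a {\it core} if it is both $m$-stable and $(m+1)$-stable. This means that $F_0\in\CF_m$ and $Q_0=\mathrm{Coker}(s_0)\in\CT_{m+1}$. Let $E_0=[\CO_Y\to F_0]$, with $F_0$ in degree $0$, and put
\[
A=\Ext^1(E_0,S)^\vee,\qquad B=\Ext^1(S,E_0).
\]
Since $m\geq-1$, Serre duality gives $\Ext^i(S,\CO_Y)=0$ for $i\leq2$. Hence $B=\Ext^1(S,F_0)$ and $\Hom(S,E_0)=\Hom(S,F_0)=0$. Also $\Hom(E_0,S)=\Hom(Q_0,S)=0$, and the negative Ext groups vanish. For a fixed core, \eqref{eq:serre} therefore gives
\be\label{eq:AB}
-\chi(E_0,S)=\overline A-t\overline B,\qquad -\chi(S,E_0)=B-tA .
\ee
Nonequivariantly $\chi(F_0,S)=0$, so $\dim A-\dim B=\chi(S)=m+1$.

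\begin{lemm}\label{cores}
$(i)$ The $(m+1)$-stable pairs correspond bijectively to cores together with a quotient $A\twoheadrightarrow V$.

$(ii)$ The $m$-stable pairs correspond bijectively to cores together with a subspace $V\subseteq B$.

In both cases $[F]=[F_0]+[V\otimes S]$. The correspondences are equivariant and do not change the pair outside $C_0$.
\end{lemm}

{\it Proof.} $(i)$ Let $(F,s)$ be $(m+1)$-stable. The maximal subsheaf of $F$ in $\CT_m$ lies in $\CF_{m+1}$, so it has the form $V\otimes S$. The quotient $F_0$, with the induced section, is a core.

Conversely, extensions $0\to V\otimes S\to F\to F_0\to0$ together with a lift $s$ of $s_0$ are classified by $\Ext^1(E_0,V\otimes S)=\Hom(A,V)$. For any of them, $F\in\CF_{m+1}$ and $Q=\mathrm{Coker}(s)\in\CT_m$. One has $Q\in\CT_{m+1}$ exactly when $\Hom(Q,S)=0$. By the long exact sequence, this group is the kernel of $V^\vee\to A^\vee$.

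$(ii)$ Let $(F,s)$ be $m$-stable. The quotient of $\mathrm{Coker}(s)$ by its maximal subsheaf in $\CT_{m+1}$ has the form $V\otimes S$. The kernel $F_0$ of $F\to V\otimes S$ contains the image of $s$, and defines a core.

Conversely, extensions $0\to F_0\to F\to V\otimes S\to0$ are classified by $\Hom(V,B)$. For any of them, $F$ is pure and the cokernel of the section lies in $\CT_m$. The pair is $m$-stable exactly when $\Hom(S,F)=0$, and this group is the kernel of $V\to B$. \hfill$\Box$

\subsection{Motivic identities}

Suppose that the framed fixed $m$-stable pairs with any given $r,n$ are parametrized by a variety. For $m=-1$ this is Proposition \ref{lastchamber}. The cores form the constructible subset where $\Hom(\mathrm{Coker}(s),S)=0$. Stratify it so that the index is constant, and so that the weight spaces of $A$ and $B$ are vector bundles, of ranks $a_j$ and $b_j$, compatible with base change.

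Over a stratum $H$, Lemma \ref{cores} shows that the fixed pairs with $V=\sum d_jt^j$ are parametrized by Zariski locally trivial bundles. The fiber is $\prod_jGr(d_j,a_j)$ for $(m+1)$-stable pairs and $\prod_jGr(d_j,b_j)$ for $m$-stable pairs. In particular the hypothesis passes from $m$ to $m+1$.

By \eqref{eq:index}, \eqref{eq:AB} and $\chi(S,S)=1-t$,
\[
\tau(F)-\tau(F_0)=V(\overline A-t\overline B)+\overline V(B-tA)-V\overline V(1-t).
\]
Write $a_{<j}=\sum_{i<j}a_i$, and similarly for the other inequalities. Taking positive weight parts gives
\[
\ind(F)-\ind(F_0)=\sum_j(d_j^2+c_jd_j),\qquad c_j=a_{<j}-a_{\geq j}+b_{>j}-b_{\leq j}.
\]

Put $\eta=u^{m+1}T$. For integers $\alpha\leq\beta$ of the same parity, let $\Pi(\alpha,\beta)$ be the product of the factors $1+\IL^{\nu/2}\eta$ over $\nu=\alpha+1,\alpha+3,\ldots,\beta-1$. Put $\Pi(\beta,\alpha)=\Pi(\alpha,\beta)^{-1}$, so that $\Pi(\alpha,\beta)\Pi(\beta,\gamma)=\Pi(\alpha,\gamma)$. The $q$-binomial theorem reads
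\[
\sum_d\IL^{(d^2+cd)/2}[Gr(d,a)]\eta^d=\Pi(c,c+2a).
\]
Thus $H$ contributes to $W_{m+1}$ and to $W_m$ the same term $\IL^{\ind(F_0)/2}[H]u^{n}T^{r}$, where $r,n$ are the invariants of the core, multiplied respectively by
\[
\prod_j\Pi(c_j,c_j+2a_j)\qquad\text{and}\qquad\prod_j\Pi(c_j,c_j+2b_j).
\]
Let $e_i=a_i-b_i$ and $g_j=e_{<j}-e_{\geq j}$. Then
\[
c_j+2b_j=g_j,\qquad c_j+2a_j=g_{j+1}.
\]
Since $\sum e_i=m+1$, one has $g_j=-(m+1)$ for $j\ll0$ and $g_j=m+1$ for $j\gg0$. So the ratio of the two products telescopes:
\[
\prod_j\Pi(g_j,g_{j+1})=\Pi(-m-1,m+1).
\]
It does not depend on the stratum. Summing over all strata gives
\be\label{eq:onewall}
W_{m+1}=W_m\prod_{j=0}^m\big(1+\IL^{j-m/2}u^{m+1}T\big).
\ee

\subsection{Summing over the walls}

By Proposition \ref{lastchamber}, the framed fixed $(-1)$-stable pairs satisfy $n\geq n_0$ for some constant $n_0$. By Lemma \ref{cores} and induction, the same bound holds for every $m$. Moreover, a framed fixed pair which is $m$-stable or $(m+1)$-stable, but is not a core, has $n\geq n_0+m+1$. So for given $n$, the set of framed fixed $m$-stable pairs is independent of $m\geq n-n_0$.

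A pair which is $m$-stable for all large $m$ has zero dimensional cokernel, so it is a stable pair. Conversely, a stable pair is $m$-stable for all large $m$, because the subsheaves of $F$ supported on $C_0$ have slopes bounded above. Hence $W_m$ converges coefficientwise to $W_\infty$. Multiplying the identities \eqref{eq:onewall} over $m\geq-1$ proves Proposition \ref{wallcrossing}. \hfill$\Box$

\end{document}
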